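\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,noend,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hg}{\mathcal{H}}
\newcommand{\vH}{\vec{\mathcal{H}}}
\newcommand{\F}{\mathcal{F}}

\title{The optimal number of hyperarc reorientations\\ for directed hypergraph connectivity augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uhlenthaler, Peyrille and Szigeti~\cite{mps} proved that an orientation of hyperarc-connectivity $\lambda$ of a $(k,k)$-partition-connected hypergraph on $n$ vertices can be made $k$-hyperarc-connected by at most $(k-\lambda)n^3$ reorientations of single hyperarcs, none of which lowers the connectivity. They asked whether the cubic factor is tight. We determine the best possible factor exactly: it is $\lfloor n^2/4\rfloor$. We show that $(k-\lambda)\lfloor n^2/4\rfloor$ reorientations always suffice and can be found in polynomial time. For every $n$ and every value of $k-\lambda$, there is a graph that requires this many, even if the connectivity is allowed to drop along the way.
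\end{abstract}

\section{Introduction}

The graphs that have a $k$-arc-connected orientation were characterized by Nash-Williams~\cite{nw}, and the hypergraphs that have a $k$-hyperarc-connected orientation by Frank, Kir\'aly and Kir\'aly~\cite{fkk}. Such an orientation can be reached from any orientation of connectivity $\lambda<k$ by changing the head of one edge at a time, in such a way that the connectivity never goes down. This was discovered by Ito et al.~\cite{ito} for graphs and extended to hypergraphs by M\"uhlenthaler, Peyrille and Szigeti~\cite{mps}. Both proofs spend up to $n^3$ steps on each unit of connectivity, where $n$ is the number of vertices. The tightness of this bound is left open in~\cite{mps}.

We settle this question by showing that the worst-case cost of one unit of connectivity is exactly $\lfloor n^2/4\rfloor$ steps, for graphs and for hypergraphs alike. More generally, the worst-case cost of $k-\lambda$ units is exactly $(k-\lambda)\lfloor n^2/4\rfloor$. As an application, two $k$-hyperarc-connected orientations of a $(k+1,k+1)$-partition-connected hypergraph can be transformed into each other, keeping $k$-hyperarc-connectivity, with at most $n^2$ steps more than the number of hyperedges on which they differ.

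As in~\cite{ito,mps}, we reverse paths one hyperarc at a time. We choose the ends of the paths differently, by comparing the in-degrees with those of a target orientation, in the spirit of Frank~\cite{frank82}. For a suitable target, at most $n-1$ paths are needed per unit of connectivity. To obtain the exact bound, we show that there are always two usable paths that meet only in vertices that no path can avoid. We then use a tree of minimum cuts of the target to keep the number of such vertices small.

\section{Definitions}
\label{sec:def}

Let $\Hg=(V,\mathcal E)$ be a hypergraph with $n=|V|\ge 2$. Hyperedges have at least two vertices, and parallel hyperedges and edges are allowed. A set $X\subseteq V$ is \emph{non-trivial} if $\emptyset\ne X\ne V$. For a vector $m$ on $V$ we write $m(X)=\sum_{v\in X}m(v)$, and $\chi_v$ is the unit vector of $v$. We call $\Hg$ \emph{$(k,k)$-partition-connected} if, for each partition $\mathcal P$ of $V$ into at least two non-empty classes, at least $k|\mathcal P|$ hyperedges meet more than one class. For a graph, this means $2k$-edge-connected.

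An \emph{orientation} $\vH$ of $\Hg$ turns each hyperedge into a \emph{hyperarc} by choosing one of its vertices as the \emph{head}; the other vertices are its \emph{tails}. A hyperarc \emph{enters} $X$, and \emph{leaves} $V-X$, if its head is in $X$ and at least one of its tails is not. The numbers of hyperarcs entering and leaving $X$ are $d^-_{\vH}(X)$ and $d^+_{\vH}(X)$. Both functions are submodular (see~\cite{frankbook}). The \emph{hyperarc-connectivity} $\lambda(\vH)$ is the minimum of $d^-_{\vH}(X)$ over the non-trivial sets $X$, and $\vH$ is \emph{$k$-hyperarc-connected} if $\lambda(\vH)\ge k$. If $i(X)$ is the number of hyperedges contained in $X$, then
\begin{equation}\label{eq:indeg}
d^-_{\vH}(X)=\sum_{v\in X}d^-_{\vH}(v)-i(X).
\end{equation}

A \emph{reorientation} changes the head of one hyperarc. A sequence of orientations $\vH_0,\dots,\vH_\ell$ is a \emph{reorientation sequence} of \emph{length} $\ell$ if consecutive terms differ by one reorientation. It is \emph{monotone} if $\lambda(\vH_0)\le\dots\le\lambda(\vH_\ell)$.

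A hyperarc with head $v$ gives an \emph{arc} $uv$ for each of its tails $u$. A \emph{path} of $\vH$ is a directed path formed by such arcs, and its \emph{length} is its number of arcs. It lies \emph{in} $X$ if its vertices belong to $X$; the other tails of its hyperarcs may be anywhere. The arcs of a path have distinct heads, so they come from distinct hyperarcs. To \emph{reverse} a path is to make $u$ the head of the hyperarc of $uv$, for each arc $uv$ of the path. By~\eqref{eq:indeg},
\begin{equation}\label{eq:reverse}
\text{reversing an $(s,t)$-path adds $\chi_s(X)-\chi_t(X)$ to the in-degree of every set $X$.}
\end{equation}
If $\lambda(\vH)\ge1$, then there is an $(s,t)$-path for all $s,t\in V$.

A family $\F$ of non-trivial subsets of a set $U$ is a \emph{crossing family} if $X\cap Y$ and $X\cup Y$ belong to $\F$ whenever $X,Y\in\F$, $X\cap Y\ne\emptyset$ and $X\cup Y\ne U$. The complements of the members of $\F$ are its \emph{co-members}. They also form a crossing family.

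\section{Previous work}

The existence of highly connected orientations is described by the following theorem, whose graph case is the theorem of Nash-Williams~\cite{nw}.

\begin{theorem}[Frank, Kir\'aly, Kir\'aly~\cite{fkk}]\label{thm:fkk}
The hypergraphs that have a $k$-hyperarc-connected orientation are exactly the $(k,k)$-partition-connected ones.
\end{theorem}

The result that we improve is the main theorem of~\cite{mps}. For graphs it is due to Ito et al.~\cite{ito}.

\begin{theorem}[M\"uhlenthaler, Peyrille, Szigeti~\cite{mps}]\label{thm:mps}
Let $\vH$ be an orientation of a $(k,k)$-partition-connected hypergraph with $\lambda(\vH)\le k$. One can compute in polynomial time a monotone reorientation sequence of length at most $(k-\lambda(\vH))n^3$ from $\vH$ to an orientation of hyperarc-connectivity $k$.
\end{theorem}

For graphs and $k\in\{2,3\}$, Hoppenot and Szigeti~\cite{hs} reduced the length to $k(n-1)$. They fix a target orientation and reverse only arcs that disagree with it. They also showed that this strategy can get stuck when $k\ge4$. For this reason we use only the in-degrees of our target.

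Theorem~\ref{thm:mps} has the following consequence, again proved for graphs in~\cite{ito}.

\begin{theorem}[\cite{mps}]\label{thm:mpsreconf}
Any two $k$-hyperarc-connected orientations of a $(k+1,k+1)$-partition-connected hypergraph are joined by a reorientation sequence whose terms are all $k$-hyperarc-connected.
\end{theorem}

For graphs, the sequence given in~\cite{ito} has length $O(kn^3+|\mathcal E|^2)$. Kobayashi~\cite{kob} recently proved that, for graphs, $(2k+1)$-edge-connectivity already guarantees the existence of such a sequence.

\section{New results}

Our main result replaces the factor $n^3$ of Theorem~\ref{thm:mps} by $\lfloor n^2/4\rfloor$.

\begin{theorem}\label{thm:main}
Let $\vH$ be an orientation of a $(k,k)$-partition-connected hypergraph on $n$ vertices with $\lambda(\vH)\le k$. There is a monotone reorientation sequence of length at most
\[
(k-\lambda(\vH))\left\lfloor \frac{n^2}{4}\right\rfloor
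\]
from $\vH$ to an orientation of hyperarc-connectivity $k$. It can be computed in polynomial time.
\end{theorem}

The bound is attained for every $n$ and every value of $k-\lambda(\vH)$.

\begin{theorem}\label{thm:lower}
Let $n\ge2$, $g\ge1$ and $\lambda\ge 2g(n-1)$ be integers, and let $k=\lambda+g$. There is a $2k$-edge-connected graph on $n$ vertices with an orientation of arc-connectivity $\lambda$ that differs from every $k$-arc-connected orientation on at least $g\lfloor n^2/4\rfloor$ edges.
\end{theorem}

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Theorem~\ref{thm:main} follows by concatenating the sequences given by the next statement, one for each unit of connectivity.

\begin{theorem}\label{thm:one}
Let $k\ge0$ and let $\vH$ be an orientation of a $(k+1,k+1)$-partition-connected hypergraph with $\lambda(\vH)=k$. One can compute in polynomial time a reorientation sequence $\vH=\vH_0,\dots,\vH_\ell$ with $\ell\le\lfloor n^2/4\rfloor$, $\lambda(\vH_i)=k$ for $i<\ell$, and $\lambda(\vH_\ell)=k+1$.
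\end{theorem}

Sections~\ref{sec:tight}--\ref{sec:complexity} are devoted to Theorem~\ref{thm:one}. Unlike the argument of~\cite{mps}, ours does not reprove Theorem~\ref{thm:fkk}: we use that theorem to obtain a target, and Theorem~\ref{thm:mps} to compute one.

In Section~\ref{sec:reconf} we deduce a quantitative form of Theorem~\ref{thm:mpsreconf}. Note that $\Delta$ below is a trivial lower bound on the length.

\begin{theorem}\label{thm:reconf}
If the two orientations in Theorem~\ref{thm:mpsreconf} differ on $\Delta$ hyperedges, then the sequence can be chosen of length at most $\Delta+n^2$.
\end{theorem}

\section{Tight and critical sets}
\label{sec:tight}

We work with two orientations of $\Hg$: the \emph{current} orientation $\vH$, which is $k$-hyperarc-connected, and a \emph{target} $\vH^*$, which is $(k+1)$-hyperarc-connected. Both change during the algorithm, and the notions below change with them. Degrees, arcs and paths refer to $\vH$ unless stated otherwise. Let
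\[
m(v)=d^-_{\vH^*}(v)-d^-_{\vH}(v),\qquad S=\{v:m(v)>0\},\qquad T=\{v:m(v)<0\},\qquad \tau=m(S).
\]
The vertices of $S$ are the \emph{sources}, those of $T$ are the \emph{sinks}, and both are \emph{terminals}. Let $\nu$ be the number of non-terminals. We have $m(V)=0$, and~\eqref{eq:indeg} gives, for every non-trivial set $X$,
\begin{equation}\label{eq:m}
d^-(X)\ge k+1-m(X)\qquad\text{and}\qquad d^+(X)\ge k+1+m(X).
\end{equation}
In particular, $\vH$ is $(k+1)$-hyperarc-connected if $\tau=0$.

A non-trivial set $X$ is \emph{in-tight} if $d^-(X)=k$, \emph{out-tight} if $d^+(X)=k$, and \emph{critical} if $d^-_{\vH^*}(X)=k+1$. If $X\cup Y\ne V$, then submodularity gives
\begin{equation}\label{eq:uncross}
d^-(X\cap Y)\le d^-(X)\ \text{ if $Y$ is in-tight,}\qquad d^+(X\cap Y)\le d^+(X)\ \text{ if $Y$ is out-tight.}
\end{equation}
Again by submodularity, the critical sets form a crossing family. Each critical set $X$ satisfies
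\begin{equation}\label{eq:critical}
d^-(X)=k+1-m(X),\qquad\text{and hence}\qquad m(X)\le1 .
\end{equation}

Let $(A,B)$ be a partition of a set $U$ into two non-empty sets. A family $\F$ \emph{separates} $(A,B)$ if for all $a\in A$ and $b\in B$ some member contains $a$ but not $b$. An \emph{$(A,B)$-tree} is a tree whose nodes, called \emph{classes}, form a partition of $U$, and each of whose edges joins a class contained in $A$ to a class contained in $B$. Deleting an edge $e$ splits $U$ into the two \emph{shores} of $e$. Let $X_e$ be the shore that includes the end of $e$ contained in $A$. For a class $Q$, the shores not containing $Q$ of the edges at $Q$ partition $U-Q$. Hence, if $m(U)=0$,
\begin{equation}\label{eq:tree}
\sum_{e\text{ at }Q}m(X_e)=\begin{cases}m(Q)&\text{if }Q\subseteq A,\\-m(Q)&\text{if }Q\subseteq B,\end{cases}
\qquad\text{and}\qquad \sum_e m(X_e)=m(A).
\end{equation}

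The sets $X_e$ form a \emph{tree-composition} in the sense of Frank~\cite{frank96}. The next lemma is known in that setting (see Frank and Kir\'aly~\cite{fk}). We include a proof for completeness.

\begin{lemma}\label{lem:tree}
If a crossing family $\F$ separates $(A,B)$, then there is an $(A,B)$-tree with $X_e\in\F$ for every edge $e$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. An element of $A$ is \emph{covered} if it lies in a member contained in $A$. An element of $B$ is \emph{covered} if it lies in a co-member contained in $B$. If all of $A$ is covered, then the maximal members contained in $A$ partition $A$, and we take the star with these leaves and centre $B$. The case where all of $B$ is covered is symmetric.

Otherwise, consider the members containing an uncovered element of $A$ and the co-members containing an uncovered element of $B$. Let $X$ be minimal among all these sets. By symmetry, assume that $X$ is a member containing an uncovered $a\in A$. Then $X\cap B\ne\emptyset$.

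Let $b\in X\cap B$, and let $Y$ be a member containing $a$ but not $b$. By minimality $X\cap Y\notin\F$, so $X\cup Y=U$. Thus $U-Y$ is a co-member with $b\in U-Y\subseteq X-a$. By minimality again, $b$ lies in a co-member $B'\subseteq B$, and hence in the co-member $B'-Y\subseteq X\cap B$. It follows that the maximal co-members $B_1,\dots,B_q$ contained in $X\cap B$ partition $X\cap B$. Since $B$ has an uncovered element, $B-X\ne\emptyset$.

Shrink $X$ to a single element $x$, and keep the members that contain $X$ or are disjoint from it. They form a crossing family. This family separates $((A-X)+x,\,B-X)$, because $X\in\F$ and because a member $Y$ that meets $X$ and misses some $b\in B-X$ can be replaced by $X\cup Y$. Take a tree for this family by induction. In the class of $x$, replace $x$ by $X\cap A$, and attach $B_1,\dots,B_q$ to this class as leaves. The old edges keep their sets $X_e$, and the new edges have the sets $U-B_i\in\F$.
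\end{proof}

\begin{lemma}\label{lem:terminals}
If $\tau\ge1$ and, for each source $s$ and sink $t$, some critical set contains $s$ but not $t$, then $\nu\le n-\tau-1$.
\end{lemma}

\begin{proof}
The non-trivial traces of the critical sets on $S\cup T$ form a crossing family that separates $(S,T)$. The tree given by Lemma~\ref{lem:tree} has at most $|S\cup T|-1$ edges. By~\eqref{eq:critical} and~\eqref{eq:tree}, it has at least $\tau$ edges.
\end{proof}

\section{Main algorithm}
\label{sec:algo}

A \emph{link} is a path from a source to a sink none of whose inner vertices is a terminal. A link $P$ from $s$ to $t$ is \emph{admissible} if at least one of the following holds:
\begin{itemize}
\item[(a)] every in-tight set containing $t$ contains all vertices of $P$;
\item[(b)] every out-tight set containing $s$ contains all vertices of $P$.
\end{itemize}
We reverse an admissible link one hyperarc at a time, beginning at $t$ in case (a) and at $s$ in case (b). In case (a), the part reversed so far is always a $(v,t)$-path. By~\eqref{eq:reverse}, only the sets containing $t$ but not $v$ have lost in-degree. They have lost one unit and were not in-tight. Case (b) is symmetric. So all intermediate orientations are $k$-hyperarc-connected. In the end, $|m(s)|$, $|m(t)|$ and $\tau$ have decreased by one, and $m$ is otherwise unchanged.

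An arc $uv$ is \emph{free} if no in-tight set contains $v$ but not $u$, or equivalently, if no out-tight set contains $u$ but not $v$. A path is \emph{free} if all its arcs are. Free links are admissible. When $\tau\ge1$, a \emph{bottleneck} is a non-terminal that lies on every free link.

Given an $(A,B)$-tree on $V$, we call an edge $e$ \emph{mixed} if $X_e$ contains a sink and $V-X_e$ contains a source. Since $m(V)=0$,
\begin{equation}\label{eq:unmixed}
m(X_e)\ge0\quad\text{if $e$ is not mixed.}
\end{equation}

\begin{algorithm}[ht]
\caption{Increasing the hyperarc-connectivity by one}\label{alg}
\KwIn{An orientation $\vH$ with $\lambda(\vH)=k$ of a $(k+1,k+1)$-partition-connected hypergraph $\Hg$.}
\KwOut{A sequence as in Theorem~\ref{thm:one}.}
Compute a $(k+1)$-hyperarc-connected orientation $\vH^*$ of $\Hg$\;
\While{there are $s\in S$ and $t\in T$ such that every critical set containing $s$ contains $t$}{
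Reverse a $(t,s)$-path in $\vH^*$\;}
Let $A$ be the set of vertices $v$ such that, for some $s\in S$, every critical set containing $s$ contains $v$, and let $B=V-A$\;
Compute an $(A,B)$-tree all of whose sets $X_e$ are critical\;
Label as \emph{regular}, once and for all, the edges $e$ with $m(X_e)\ge0$\;
\tcp{Phase 1}
\While{some regular edge $e$ is mixed}{
Among the shores of mixed regular edges, take a minimal one $Y\subseteq X_e$ and a minimal one $Y'\subseteq V-X_e$\;
Reverse in $\vH$ an admissible link in $Y$, and then an admissible link in $Y'$\;}
\tcp{Phase 2}
\While{$\tau\ge1$}{
\While{there are a bottleneck $c$ and a terminal $v$ with $|m(v)|\ge2$}{
Reverse in $\vH^*$ a $(c,v)$-path if $v\in S$, and a $(v,c)$-path if $v\in T$\;}
Reverse in $\vH$ a shortest free link\;}
Return the successive orientations $\vH$, up to the first one with $\lambda(\vH)>k$\;
\end{algorithm}

Algorithm~\ref{alg} prepares a target and a tree, and then reverses links in two phases. Changes to the target are internal to the computation and add nothing to the output sequence.

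Let us check the preparation. By~\eqref{eq:reverse}, each iteration of the first loop keeps $\vH^*$ $(k+1)$-hyperarc-connected and decreases $\tau$. Let $\tau_0$ be the value of $\tau$ after this loop; $\tau_0\ge1$ because $\lambda(\vH)=k$. At this point $S\subseteq A$ and $T\subseteq B$. If $a\in A$ is witnessed by the source $s$ and $b\in B$, then some critical set contains $s$ but not $b$, and this set contains $a$. So the critical sets separate $(A,B)$, and the tree exists by Lemma~\ref{lem:tree}.

The tree is never changed afterwards. We will see that the following invariant is maintained.
\begin{itemize}
\item[(I)] $\lambda(\vH)\ge k$, $\lambda(\vH^*)\ge k+1$, every set $X_e$ is critical, $S\subseteq A$ and $T\subseteq B$.
\end{itemize}
Under (I), if $e$ is the first edge on the way in the tree from a source $s$ to a sink $t$, then the critical set $X_e$ contains $s$ but not $t$. So Lemma~\ref{lem:terminals} applies as long as $\tau\ge1$.

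\section{Existence of admissible links}

Throughout this section and the next, we assume $\tau\ge1$. The uncrossing argument in our first lemma is inspired by Lov\'asz's proof~\cite{lovasz} of Edmonds' theorem on disjoint arborescences.

\begin{lemma}\label{lem:free}
Let $X,Z\subseteq V$. Suppose that $X-Z$ contains no source, $X\cap Z$ contains no sink, and no free arc goes from $X\cap Z$ to $X-Z$. If $X$ is in-tight, then $X\subseteq Z$. If $X$ is out-tight, then $X\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
Fix $Z$ and let $X$ be a minimal counterexample. The hypotheses pass to subsets of $X$.

Suppose that $X$ is in-tight and $X-Z\ne\emptyset$. By~\eqref{eq:m}, $d^-(X-Z)\ge k+1$, so some hyperarc enters $X-Z$ but not $X$. It gives an arc $uv$ with $u\in X\cap Z$ and $v\in X-Z$. This arc is not free, so some in-tight set $Y$ contains $v$ but not $u$. If $X\cup Y\ne V$, then $X\cap Y$ is in-tight by~\eqref{eq:uncross} and contains $v$. If $X\cup Y=V$, then $V-Y\subseteq X-v$ is out-tight and contains $u$. In both cases we have a smaller counterexample.

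Suppose that $X$ is out-tight and $X\cap Z\ne\emptyset$. By~\eqref{eq:m}, some hyperarc leaves $X\cap Z$ but not $X$. It again gives an arc $uv$ with $u\in X\cap Z$ and $v\in X-Z$, and some out-tight set $Y$ contains $u$ but not $v$. Either $X\cap Y$ is out-tight and contains $u$, or $V-Y\subseteq X-u$ is in-tight and contains $v$. Again we have a smaller counterexample.
\end{proof}

The next lemma supplies the links of Phase~1.

\begin{lemma}\label{lem:local}
Let $X$ be a non-trivial set such that
\begin{itemize}
\item[(i)] $d^-(X)\le k+1$ and $X$ contains a sink, or
\item[(ii)] $d^+(X)\le k+1$ and $X$ contains a source.
\end{itemize}
Then there is an admissible link in $X$.
\end{lemma}

\begin{proof}
We may assume that no proper subset of $X$ satisfies (i) or (ii).

Suppose that (i) holds. Let $R$ be the set of vertices from which a sink can be reached by a path in $X$. Every hyperarc entering $R$ enters $X$, so $d^-(R)\le k+1$, and $m(R)\ge0$ by~\eqref{eq:m}. As $R$ contains a sink, it also contains a source. Hence there is a link $P_0$ in $X$.

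Let $W$ be the union of the out-tight subsets of $X$. By~\eqref{eq:m}, $d^-(X)+d^+(X)\ge 2k+2$, so $X$ itself is not out-tight. By minimality, $W$ therefore contains no source. Let $Y\subseteq X$ be out-tight, and let $Z$ be the set of vertices of $Y$ from which no sink can be reached by a free path in $Y$. Lemma~\ref{lem:free}, applied to $Y$ and $Z$, gives $Z=\emptyset$. So every vertex of $W$ reaches a sink by a free path in $W$.

Follow $P_0$ up to its first vertex in $W\cup T$. From there, follow a free path in $W$ until a sink $t$ is met; this second part is trivial if we are already at a sink. The result is a link $P$ in $X$. Suppose that an in-tight set $Y$ contains $t$ and misses a vertex $v$ of $P$. If $X\cup Y\ne V$, then $X\cap Y$ satisfies (i) by~\eqref{eq:uncross}, contrary to minimality. So $V-Y$ is an out-tight subset of $X$, and $v\in W$. Then the part of $P$ from $v$ to $t$ is free and enters $Y$, a contradiction. Thus $P$ satisfies (a).

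If (ii) holds, we argue in the opposite direction. The set $R$ of vertices reachable from a source by a path in $X$ has $d^+(R)\le d^+(X)$, so $m(R)\le0$ and there is a link $P_0$ in $X$. The union $W$ of the in-tight subsets of $X$ contains no sink. By Lemma~\ref{lem:free}, each vertex of $W$ is reachable from a source by a free path in $W$. Keep $P_0$ from its last vertex in $W\cup S$ onwards. If that vertex is not a source, precede it by such a free path containing only one source. We obtain a link $P$ in $X$, starting at some source $s$. If an out-tight set $Y$ contains $s$ and misses a vertex $v$ of $P$, then $X\cup Y=V$ by minimality and~\eqref{eq:uncross}. So $v\in W$, and the part of $P$ from $s$ to $v$ is free and leaves $Y$, a contradiction. Thus $P$ satisfies (b).
\end{proof}

We turn to the links of Phase~2. The key fact is that a vertex that blocks all free links blocks all links.

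\begin{lemma}\label{lem:cut}
There is a free link. Moreover, for every bottleneck $c$ there is a set $Z_c$ with $S\subseteq Z_c\subseteq V-T-c$ such that every hyperarc leaving $Z_c$ has head $c$.
\end{lemma}

\begin{proof}
Let $C$ be a set of at most one non-terminal that meets every free link. Let $Z$ be the set of vertices reachable from $S$ by a free path avoiding $C$. Every path from $S$ to $T$ contains a link, so $S\subseteq Z\subseteq V-T-C$.

Suppose that there is an arc $uv$ with $u\in Z$ and $v\notin Z\cup C$. It is not free, so some in-tight set $X$ contains $v$ but not $u$. As $|C|\le1$, one of $X$ and $V-X$ is disjoint from $C$, and Lemma~\ref{lem:free} applies to that set. We get $X\subseteq Z$ or $(V-X)\cap Z=\emptyset$. The first contradicts $v\notin Z$ and the second contradicts $u\in Z$.

So every hyperarc leaving $Z$ has its head in $C$. Since $d^+(Z)>0$ by~\eqref{eq:m}, the set $C$ cannot be empty, which proves the first statement. The choice $C=\{c\}$ proves the second.
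\end{proof}

\begin{lemma}\label{lem:short}
If there are $h$ bottlenecks, then some free link has length at most $\lceil(\nu+h+1)/2\rceil$.
\end{lemma}

\begin{proof}
In the digraph of free arcs, give capacity $2$ to the terminals and the bottlenecks, and capacity $1$ to the other vertices. By Lemma~\ref{lem:cut} and the definition of a bottleneck, every vertex set meeting all free paths from $S$ to $T$ has capacity at least $2$. By Menger's theorem, there are two such paths, not necessarily distinct, that share only terminals and bottlenecks. Take a link in each. Together, the two links have at most $\nu+h$ inner vertices, counted with multiplicity. The shorter one has length at most $1+\lfloor(\nu+h)/2\rfloor$.
\end{proof}

\section{Controlling the bottlenecks}

We first justify the changes made to the target in Phase~2.

\begin{lemma}\label{lem:shift}
Assume (I). Let $c$ be a bottleneck and $v$ a terminal with $|m(v)|\ge2$. The corresponding reversal in $\vH^*$ makes $c$ a terminal. It preserves (I), the value of $\tau$, all previous sources and sinks, and the set of mixed edges.
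\end{lemma}

\begin{proof}
Let $Z=Z_c$. Suppose first that $v$ is a source. We claim that every critical set $X$ containing $v$ contains $c$. Assume that $c\notin X$. Since $Z$ contains no sink, $m(X\cap Z)\ge2$, so $X-Z\ne\emptyset$ by~\eqref{eq:critical}. A hyperarc entering $X-Z$ has its head outside $Z+c$. It therefore has no tail in $Z$, and so it enters $X$. By~\eqref{eq:m} and~\eqref{eq:critical},
\[
k+1-m(X-Z)\le d^-(X-Z)\le d^-(X)=k+1-m(X).
\]
This gives $m(X\cap Z)\le0$, a contradiction.

Suppose next that $v$ is a sink. We claim that every critical set $X$ containing $c$ contains $v$. Assume that $v\in Y=V-X$. Then $m(Y-Z)\le-2$, while $m(Y)\ge-1$ by~\eqref{eq:critical}, so $Y\cap Z\ne\emptyset$. A hyperarc leaving $Y\cap Z$ has its head in $(Z-Y)+c$, so it leaves $Y$. Hence
\[
k+1+m(Y\cap Z)\le d^+(Y\cap Z)\le d^+(Y)=k+1+m(Y).
\]
This gives $m(Y-Z)\ge0$, a contradiction.

By these claims and~\eqref{eq:reverse}, the target stays $(k+1)$-hyperarc-connected. Moreover, $c$ lies in the class $Q$ of $v$. Indeed, if $v$ is a source, then $Q$ is the intersection of the sets $X_e$ with $e$ at $Q$, and if $v$ is a sink, then $Q$ is the intersection of their complements. So all sets $X_e$ stay critical. The reversal moves one unit of $m(v)$, with its sign, to a vertex of the same class. The remaining assertions follow.
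\end{proof}

The purpose of Phase~1 is to make the following bound available. It involves the initial value $\tau_0$, and so it does not deteriorate as $\tau$ decreases.

\begin{lemma}\label{lem:few}
If (I) holds and no regular edge is mixed, then there are at most $n-\tau_0-1$ bottlenecks.
\end{lemma}

\begin{proof}
Let the tree have $p$ edges, of which $q$ are not regular. When the tree was built, the regular edges had $m(X_e)\le1$ and the others had $m(X_e)\le-1$. By~\eqref{eq:tree}, $\tau_0\le p-2q$. Hence at least $p+1-2q\ge\tau_0+1$ classes are incident only with regular edges. It suffices to show that each such class $Q$ contains a vertex that is not a bottleneck.

This is clear if $Q$ contains a terminal, so assume that it does not. By~\eqref{eq:tree} and~\eqref{eq:unmixed}, $m(X_e)=0$ for every edge $e$ at $Q$. Choose $e$ at $Q$ so that the shore not containing $Q$ contains a terminal, and let $Y\supseteq Q$ be the other shore. Since $m$ sums to zero on both shores, a shore containing a terminal contains both a source and a sink. As $e$ is not mixed, $Y$ contains no terminal. By~\eqref{eq:critical}, $d^-(Y)=k+1$ or $d^+(Y)=k+1$.

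Suppose that $Y$ contains a bottleneck $c$, and let $Z=Z_c$. Both $Z-Y$ and $Z\cup Y$ contain $S$ and are disjoint from $T$. By~\eqref{eq:m}, both have out-degree at least $k+1+\tau$. A hyperarc leaving $Z-Y$ has its head in $(Z\cap Y)+c\subseteq Y$, so it enters $Y$. A hyperarc leaving $Z\cup Y$ has its head outside $Z+c$, so it has no tail in $Z$ and it leaves $Y$. Thus both $d^-(Y)$ and $d^+(Y)$ exceed $k+1$, a contradiction.
\end{proof}

\section{Proving the bound on the number of reorientations}

We first check that both phases can be carried out.

\begin{lemma}\label{lem:correct}
The links required by Algorithm~\ref{alg} exist, and (I) holds throughout both phases. In Phase~2, no regular edge is mixed.
\end{lemma}

\begin{proof}
Reversing an admissible link creates no new source or sink. So it preserves (I) and creates no new mixed edge.

We show that in Phase~1 we always have $m(X_f)\ge0$ for all regular edges $f$. This is true at the start; assume it at the beginning of an iteration. If a regular edge $f$ is mixed, then by~\eqref{eq:critical} the shore $X_f$ satisfies condition (i) of Lemma~\ref{lem:local}, and $V-X_f$ satisfies (ii). So there is an admissible link in $Y$. As $Y\cap Y'=\emptyset$, its reversal changes neither the terminals in $Y'$ nor, by~\eqref{eq:reverse}, the in- and out-degree of $Y'$. So afterwards there is an admissible link in $Y'$.

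Suppose that one of these two reversals, say of a link from $s$ to $t$ in $Y''\in\{Y,Y'\}$, makes $m(X_f)$ negative for a regular edge $f$. Just before it, we have $m(X_f)=0$, $s\in X_f$ and $t\notin X_f$. Then $X_f$ also contains a sink and $V-X_f$ also contains a source. So $f$ is mixed, and it was already mixed at the beginning of the iteration. Since $f$ separates two vertices of the shore $Y''$, it belongs to the subtree spanned by $Y''$. One of its shores is thus a proper subset of $Y''$, contrary to the choice of $Y''$.

When Phase~1 ends, no regular edge is mixed. By Lemma~\ref{lem:shift}, this property and (I) persist in Phase~2, where the links exist by Lemma~\ref{lem:cut}.
\end{proof}

\begin{lemma}\label{lem:count}
The links reversed by Algorithm~\ref{alg} have total length at most $\lfloor n^2/4\rfloor$.
\end{lemma}

\begin{proof}
Let $L=n-\tau_0$; by Lemma~\ref{lem:terminals}, $L\ge1$. Exactly one link is reversed at each of the values $\tau=\tau_0,\tau_0-1,\dots,1$. We give it the budget
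\[
b(\tau)=\left\lceil\frac{n-\tau}{2}\right\rceil+\left\lceil\frac{\max\{L-\tau,0\}}{2}\right\rceil .
\]

Consider an iteration of Phase~1 that starts at the value $\tau$. Its two links are vertex-disjoint, and their inner vertices are non-terminals at the start of the iteration. By Lemma~\ref{lem:terminals}, their total length is at most
\[
\nu+2\le n-\tau+1=\left\lceil\frac{n-\tau}{2}\right\rceil+\left\lceil\frac{n-\tau+1}{2}\right\rceil\le b(\tau)+b(\tau-1).
\]

Now consider a link of Phase~2, and let $h$ be the number of bottlenecks when it is chosen. If $h=0$, then $\nu+h+1\le n-\tau$ by Lemma~\ref{lem:terminals}. If $h\ge1$, then every terminal $v$ has $|m(v)|=1$, because the inner loop has stopped. So $\nu=n-2\tau$, and Lemma~\ref{lem:few} gives
\[
\nu+h+1\le n-2\tau+L=(n-\tau)+(L-\tau).
\]
In both cases, Lemma~\ref{lem:short} shows that the link has length at most $b(\tau)$.

The total length is therefore at most
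\[
\sum_{\tau=1}^{\tau_0}b(\tau)\le\sum_{j=L}^{n-1}\left\lceil\frac j2\right\rceil+\sum_{j=1}^{L-1}\left\lceil\frac j2\right\rceil=\left\lfloor\frac{n^2}{4}\right\rfloor .\qedhere
\]
\end{proof}

All orientations $\vH$ met by the algorithm are $k$-hyperarc-connected, and the last one, for which $\tau=0$, is $(k+1)$-hyperarc-connected. A reorientation changes $\lambda$ by at most one. So the returned sequence has the properties required in Theorem~\ref{thm:one}.

\section{Complexity of the algorithm}
\label{sec:complexity}

\begin{lemma}
Algorithm~\ref{alg} can be implemented in time polynomial in the size of $\Hg$.
\end{lemma}

\begin{proof}
In a directed hypergraph, consider the sets of minimum in-degree among those that contain one given vertex and avoid another. The smallest and the largest of them can be found by a maximum flow computation in the incidence digraph~\cite[Section~10]{mps}. By contraction, the two vertices may be replaced by disjoint sets.

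The first target is computed by Theorem~\ref{thm:mps}. The first loop has at most $|\mathcal E|$ iterations. Its condition and the set $A$ are determined by flow computations in $\vH^*$.

The proof of Lemma~\ref{lem:tree} constructs the tree with fewer than $n$ shrinking steps. In each step, whether an element is covered is decided by one flow computation, and so is the maximal member or co-member that contains a given element and lies in a given set. To find $X$, compute for each uncovered element and each other element the smallest member or co-member, as appropriate, that contains the first and avoids the second. Take one of minimum size.

In $\vH$, flow computations decide for all $u,v$ whether some in-tight set contains $v$ but not $u$. This gives the free arcs and, for each terminal, the set of vertices allowed by condition (a) or (b). Admissible links in a given set, bottlenecks and shortest free links are then found by graph searches. Finally, $\tau_0<n$ links are reversed. The inner loop of Phase~2 runs at most $n$ times per link, as each iteration adds a terminal.
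\end{proof}

This completes the proofs of Theorems~\ref{thm:one} and~\ref{thm:main}.

\section{Tightness of the bound}
\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take vertices $v_0,\dots,v_{n-1}$ and write $v_n=v_0$. For $0\le i\le n-1$, add $\lambda-2gi$ arcs from $v_i$ to $v_{i+1}$ and $2gi$ arcs from $v_{i+1}$ to $v_i$. For $1\le i\le n-1$, add $2g$ further arcs from $v_i$ to $v_0$. Call this digraph $\vec G$.

For an interval $I=\{v_i,\dots,v_j\}$ with $1\le i\le j\le n-1$, we have
\begin{align*}
d^+(I)&=(\lambda-2gj)+2g(i-1)+2g|I|=\lambda,\\
d^-(I)&=(\lambda-2g(i-1))+2gj=\lambda+2g|I|.
\end{align*}
Every non-empty subset of $V-v_0$ is a union of intervals with no arcs between them. Hence $\lambda(\vec G)=\lambda$, and every cut of the underlying graph has at least $2\lambda+2g=2k$ edges.

Let $\pi(v_i)=\min\{i,n-i\}$, and assign to an orientation the value $\sum_v\pi(v)d^+(v)$. Since $\sum_v\pi(v)=\lfloor n^2/4\rfloor$ and $\pi(v_0)=0$, the value of $\vec G$ is $\lambda\lfloor n^2/4\rfloor$. The value of a $k$-arc-connected orientation is at least $k\lfloor n^2/4\rfloor$. Reversing an arc $uv$ of $\vec G$ adds $\pi(v)-\pi(u)\le1$ to the value. So at least $g\lfloor n^2/4\rfloor$ arcs of $\vec G$ must be reversed.
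\end{proof}

\section{Reconfiguration of orientations}
\label{sec:reconf}

The next lemma uses the exchange property of in-degree vectors that underlies Frank's theorem on path and cycle reversals~\cite{frank82}.

\begin{lemma}\label{lem:geodesic}
Two $(k+1)$-hyperarc-connected orientations of $\Hg$ that differ on $\Delta$ hyperedges are joined by a reorientation sequence of length $\Delta$ whose terms are all $k$-hyperarc-connected.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of integer vectors $z$ with $z(V)=|\mathcal E|$ and $z(X)\ge i(X)+k+1$ for all non-trivial $X$. Let $y\in\mathcal B$ be the in-degree vector of the second orientation.

The exchange property is the following: if $z\in\mathcal B$ and $z(v)>y(v)$, then $z-\chi_v+\chi_w\in\mathcal B$ for some $w$ with $z(w)<y(w)$. To see this, note that $i$ is supermodular, so the non-trivial sets with $z(X)=i(X)+k+1$ form a crossing family. Its maximal co-members avoiding $v$ are pairwise disjoint, and $y-z$ has non-positive sum on each of them. So $y-z$ has non-negative sum on the set of remaining vertices. This set contains $v$, and hence also a vertex $w$ with $z(w)<y(w)$. Every member containing $v$ contains $w$, as required.

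Start from the first orientation, and let $x$ denote the current in-degree vector. We maintain that $x=z+\chi_s-\chi_v$ for some $z\in\mathcal B$ and $s,v\in V$. By~\eqref{eq:indeg}, this ensures $k$-hyperarc-connectivity. Call a hyperedge \emph{wrong} if its current head is not its final head. As long as there is a wrong hyperedge, we claim that $z,s,v$ can be chosen so that $v$ is the final head of a wrong hyperedge.

If $x\in\mathcal B$, take $z=x$ and let $s=v$ be any such head. Otherwise $s\ne v$, and it suffices to achieve $x(v)<y(v)$. If this fails, then $z(v)>y(v)$. Take $w$ from the exchange property and write $x=(z-\chi_v+\chi_w)+\chi_s-\chi_w$. Since $x\notin\mathcal B$, we have $w\ne s$, so $x(w)=z(w)<y(w)$. This proves the claim.

Now reorient that wrong hyperedge from its current head $u$ to $v$. The new in-degree vector is $z+\chi_s-\chi_u$, and there is one wrong hyperedge fewer.
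\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reconf}]
By Theorem~\ref{thm:one}, each of the two orientations can be made $(k+1)$-hyperarc-connected in at most $\lfloor n^2/4\rfloor$ steps, keeping $k$-hyperarc-connectivity. The resulting orientations differ on at most $\Delta+2\lfloor n^2/4\rfloor$ hyperedges. Joining them by Lemma~\ref{lem:geodesic} gives a sequence of total length at most $\Delta+4\lfloor n^2/4\rfloor\le\Delta+n^2$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the worst-case length of a shortest monotone sequence as a function of $n$ and $k-\lambda$. Since the lower bound does not use monotonicity, requiring monotonicity costs nothing in this worst case. The extremal examples have $\lambda\ge 2(k-\lambda)(n-1)$. We have not determined the worst case for hypergraphs when $k$ is also prescribed and $\lambda$ is below this threshold. In particular, we do not know whether $O(n)$ reorientations suffice for hypergraphs when $k$ is fixed.

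\end{document}
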